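# Pairing without a three-body constraint in a frustrated triangular ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in a state-dependent Kronig-Penney lattice realize a frustrated triangular ladder with pair hopping $P$. Its pair superfluid was found numerically with at most two atoms per site, and this constraint was argued to be necessary. We prove that the ladder has a stable paired phase with unrestricted occupations and on-site repulsion $U>0$. The phase fills an open set of parameters, with both tunneling amplitudes and density-induced tunneling present. Uniformly in the system size, odd particle numbers are gapped, single-particle correlations decay faster than any power, and odd parity order is long ranged. For $U/|P|\to0$ we find the exact limits of the gap, the filling and the pair correlations, the last over distances that diverge in this limit. The admissible next-nearest-neighbor tunneling is of order $\sqrt{|P|U}$, and we show that this scaling is optimal.

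## I. Introduction

In a pair superfluid (PSF), pairs of bosons move coherently while single bosons are gapped. The main obstacle to realizing it is that the interactions that bind two bosons usually bind many. A common remedy is to forbid triple occupancy, for example through strong three-body losses [1].

Burba *et al.* [2] recently showed that the tripod dark-state lattice [3] produces a triangular ladder with frustrated tunneling and sizable pair hopping. They computed its phase diagram by the density matrix renormalization group, with the three-body constraint and without density-induced tunneling. Their exact results concern zero tunneling. On lifting the constraint they found a bright soliton at attractive interactions, and concluded that the PSF requires the constraint.

Related models suggest that the constraint can be avoided. Pair liquids have been found with correlated hopping [4] and in flat bands [5,6]. The closest work is that of Burgher *et al.* [7], who studied an unconstrained, unfrustrated chain. They proved that a pair condensate is the ground state at one value of the interactions, with no tunneling. Their evidence for pairing at finite tunneling comes from exact diagonalization of small rings, the two-body problem and a Gaussian variational ansatz. We know of no proof that pairing in these models survives tunneling at positive density in the thermodynamic limit. Standard stability theorems [8,9] require a gap to all excitations, which a pair liquid lacks.

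Here we give such a proof for the full Hamiltonian of Ref. [2], with no restriction on occupations or on the signs of the tunneling terms. We also solve its weak-coupling limit and identify the tunneling scale at which clusters form. The proof has two main steps. An explicit single-site operation removes an unpaired atom and lowers the energy, whatever the surrounding state. A multiscale argument then locates an unpaired atom at an energy cost independent of the system size.

Section II formulates the model and Sec. III states the results. Section IV constructs the single-site operation, and Sec. V discusses limitations. The remaining proofs are in the appendices.

## II. Formulation

### A. Hamiltonian

We consider a ring of $L\ge8$ sites, with $L$ divisible by four. The Hamiltonian of Ref. [2] is

$$
\begin{aligned}
H_{\rm BH}={}&-\sum_j\left(J_1a_j^\dagger a_{j+1}+J_2a_j^\dagger a_{j+2}+{\rm h.c.}\right)+\sum_j\left[\tfrac U2n_j(n_j-1)+Vn_jn_{j+1}\right]\\
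&-\sum_j\left[Da_j^\dagger n_j(a_{j-1}+a_{j+1})+Pa_j^{\dagger2}a_{j+1}^2+{\rm h.c.}\right].
\end{aligned}\tag{1}
$$

In terms of scattering strengths and Wannier overlaps,

$$
U=(2g_0+g_x)G_{000},\quad V=2g_0G_{011},\quad D=-g_zG_{001},\quad P=\tfrac12g_xG_{011}.\tag{2}
$$

As in Ref. [2], we take $g_0>0>g_x$. We write

$$
p=-P>0,\qquad V=2p+vU .
$$

Equation (2) gives $v=G_{011}/G_{000}$, which is $1/6$ for the $s$-band Wannier functions of Ref. [2]. We allow any $v\ge0$.

### B. Sum-of-squares form

The bond operator $\ell_j=a_j^\dagger a_{j+1}+a_{j+1}^\dagger a_j$ satisfies

$$
\ell_j^2=\left(a_j^{\dagger2}a_{j+1}^2+{\rm h.c.}\right)+2n_jn_{j+1}+n_j+n_{j+1}.\tag{3}
$$

Let $N=\sum_jn_j$. We introduce a dimensionless chemical potential $\nu$ through $H=H_{\rm BH}+(2p+U/2-\nu U)N$. Then $H=H_{\rm hb}+W$, with the high barrier part

$$
H_{\rm hb}=\sum_j\left[p\ell_j^2+U\left(\tfrac12n_j^2+vn_jn_{j+1}-\nu n_j\right)\right]\tag{4}
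$$

and the tunneling part $W=\sum_j(w_j^{(1)}+w_j^{(2)})$, where

$$
w_j^{(1)}=-\left[J_1+D(n_j+n_{j+1}-1)\right]\ell_j,\qquad w_j^{(2)}=-J_2\left(a_j^\dagger a_{j+2}+{\rm h.c.}\right).\tag{5}
$$

Let $s_j$ project onto odd $n_j$. The operator $H_{\rm hb}$ conserves every $s_j$, whereas each term of $W$ flips the parities of its two sites.

Unless stated otherwise, $0<U\le p$ and $\nu\ge0$. We measure the tunneling by

$$
\delta=\max\left\{\frac{|J_1|}{p},\ \frac{|J_2|}{\sqrt{pU}},\ \frac{|D|}{\sqrt{pU}}\right\}.\tag{6}
$$

## III. Many-body ground state analysis

Let $E_0$ be the lowest energy of $H$ over all particle numbers. By a *uniform ground state* we mean any translation-invariant density matrix supported on the ground space. Its filling is $\bar n=\langle n_j\rangle$.

### A. Quantities of interest

The pairing gap $\Delta_{\rm odd}$ is the lowest eigenvalue of $H-E_0$ with odd $N$. If $E(N)$ is the canonical ground-state energy of Eq. (1) and $N\geq 2$ is an even particle number of a ground state of $H$, then

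$$
E(N+1)+E(N-1)-2E(N)\ge2\Delta_{\rm odd}.
$$

The single-particle and pair correlation functions are

$$
C_1(r)=\langle a_0^\dagger a_r\rangle,\qquad C_2(r)=\langle a_0^{\dagger2}a_r^2\rangle,\qquad1\le r\le L/2 .
$$

We also use the odd parity order of Cuzzuol *et al.* [10]. Define signs $\sigma_i$ for all integers $i$ by $\sigma_0=1$ and $\sigma_i=(-1)^{n_i}\sigma_{i-1}$, with site labels taken modulo $L$. Odd sites are the domain walls of $\sigma$. For a *window* $B$ of $m\le L$ consecutive integers, set

$$
x_B=\frac12\Big(1-\Big|\frac1m\sum_{i\in B}\sigma_i\Big|\Big),\qquad
\mathcal O(m)=\frac1{m^2}\sum_{i,j\in B}\langle\sigma_i\sigma_j\rangle=\langle(1-2x_B)^2\rangle .\tag{7}
$$

Thus $x_B$ is the fraction of minority signs in $B$.

### B. Paired region of the phase diagram

Put $\gamma=2p-\nu^2U/2$.

**Theorem 1 (paired phase).** *There is an absolute constant $c_0$ with the following property. Suppose that*

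$$
\Delta\equiv\gamma-c_0(1+\nu^2)\,\delta p\ \ge\ \gamma/2>0 .\tag{8}
$$

*Then, for every $L$, ground states exist and $\Delta_{\rm odd}\ge\Delta$. Every uniform ground state satisfies*

$$
\langle n_j^2\rangle\le5\nu^2,\qquad|C_1(r)|\le13\,\nu\,e^{-\sqrt r/8},\qquad\mathcal O(m)\ge\tfrac14-e^{-\sqrt m/4},\tag{9}
$$

*where $m$ is any power of two with $2\le m\le L$.*

The first bound in Eq. (9) excludes collapse. The second bounds the momentum distribution uniformly in $L$, and so excludes both ordinary and chiral single-particle superfluids. The third is long-range odd parity order. The proof occupies Sec. IV and Appendices A–C.

The next result, proved in Appendix D, shows that these states have positive density and that their pairs are coherent.

**Theorem 2 (weak coupling).** *Fix $v\ge0$ and $\nu>1$. Take any sequence of uniform ground states with $U/p\to0$, $\delta\to0$ and $L\to\infty$, at arbitrary relative rates. Then*

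$$
\frac{\Delta_{\rm odd}}p\to2,\qquad\bar n\to n_*=\frac{\nu-1}{3+2v}.\tag{10}
$$

*For any distances $r\ge1$ with $r\sqrt{U/p}\to0$,*

$$
(-1)^rC_2(r)\to n_*(n_*+1),\qquad\langle n_0n_r\rangle\to n_*^2 .\tag{11}
$$

The filling is nondecreasing in $\nu$, and mixtures of ground states interpolate across level crossings. Any prescribed filling therefore occurs in the paired phase once $U/p$ and $\delta$ are small enough. For $v=1/6$, unit filling corresponds to $\nu\to13/3$. There $|C_2|$ stays close to $2$ for $r\ll\sqrt{p/U}$, while the decay bound on $C_1$ is independent of $U$.

The restriction $|J_2|\lesssim\sqrt{pU}$ can be improved only by a constant factor, as we prove in Appendix E.

**Theorem 3 (clustering).** *Fix $v\ge0$, and let $D=0$, $|J_1|\le p/2$ and $J_2<0$. Suppose that $U/p\to0$ and $J_2^2/(pU)\to\kappa$, with $(5+4v)/2<\kappa<\infty$. Then there is $c>0$ such that, eventually, every uniform ground state at every chemical potential satisfies*

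$$
\langle n_j^2\rangle\ge c\,\bar n\sqrt{p/U}.\tag{12}
$$

The mean occupation of the site on which an atom sits, $\langle n_j^2\rangle/\bar n$, then diverges.

To compare with Ref. [2], write $g_x/g_0=-2+\xi$ and use $g_0G_{000}$ as the energy unit. Then $U=\xi$ and $p=(2-\xi)/12$. The table summarizes the results near unit filling for small $|\xi|$, with $c$ a sufficiently small constant.

| Interaction | Tunneling | Unconstrained ladder |
|---|---|---|
| $\xi<0$ | any | collapse, by Eq. (14) |
| $\xi>0$ | $\lvert J_1\rvert,\ \lvert J_2\rvert,\ \lvert g_z/g_0\rvert\le c\sqrt\xi$ | paired phase |
| $\xi>0$ | $g_z=0$, $\lvert J_1\rvert\le\lvert J_2\rvert$, $J_2=-\lambda\sqrt\xi$ with fixed $\lambda>\sqrt{17}/6$ | clusters |

The paired region includes the ratio $J_2/J_1\approx-3.565$ used in Ref. [2]. It is consistent with the soliton reported there, which lies at $\xi<0$. At zero tunneling the constrained model is a density wave near $g_x/g_0=-2$, and becomes a PSF only for $g_x/g_0\le-4$ [2]. Near $g_x/g_0=-2$, the constraint therefore suppresses pair coherence.

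Theorems 1 and 2 also hold for the $tPUV$ chain of Ref. [7], with $\delta=|t|/\sqrt{pU}$ in our normalization of $U$ (see Appendix A).

## IV. Pseudospin mapping for high barrier regime

Set $a_j=i^jb_j$. Then $\ell_j=i(b_j^\dagger b_{j+1}-b_{j+1}^\dagger b_j)$ is the angular momentum of a two-dimensional oscillator. It generates real rotations of $(b_j,b_{j+1})$, and its spectrum consists of integers. Its kernel is spanned by the states $(b_j^{\dagger2}+b_{j+1}^{\dagger2})^k|0\rangle$, in which both sites are even. Since $\ell_j^2$ conserves the site parities,

$$
\ell_j^2\ge s_j,\qquad\ell_j^2\ge s_{j+1}.\tag{13}
$$

The squeezed product state $\exp(\frac\zeta2\sum_jb_j^{\dagger2})|0\rangle$, with $\zeta^2=n/(n+1)$, has filling $n$ and is annihilated by every $\ell_j$. Its fixed-$N$ components are the pair condensates of Ref. [7]. It has $\langle W\rangle=0$ and $\langle n_j^2\rangle=3n^2+2n$, so its energy per site is

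$$
e(n)=U\left[\left(\tfrac32+v\right)n^2-(\nu-1)n\right].\tag{14}
$$

With unrestricted occupations, the spin $1/2$ of Ref. [2] is replaced by the SU(1,1) pseudospin $K^+=b^{\dagger2}/2$, $K^-=b^2/2$, $K^z=(n+\frac12)/2$. Equation (3) becomes

$$
\ell_j^2+\tfrac12=8K_j^zK_{j+1}^z-4\left(K_j^+K_{j+1}^-+K_j^-K_{j+1}^+\right).\tag{15}
$$

This form is known from the Brownian momentum process [11]. It is linear in each pseudospin, so shrinking one pseudospin lowers both adjacent bond energies. We exploit this through the textbook correspondence between odd states of a one-dimensional oscillator and $s$ waves of a three-dimensional one.

**Lemma 1.** *If a given site $j$ is odd with certainty in a normalized state, then $\langle H\rangle\ge E_0+\gamma$.*

*Proof.* Write $b=b_j$, introduce two auxiliary modes $c,d$, and put $S^\dagger=b^{\dagger2}+c^{\dagger2}+d^{\dagger2}$. Define an isometry on the odd states of site $j$ by

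$$
T|2k+1\rangle=\frac{S^{\dagger k}|0\rangle}{\|S^{\dagger k}|0\rangle\|}.
$$

From $[S,S^\dagger]=4(n_b+n_c+n_d)+6$ we obtain

$$
\|S^{\dagger(k+1)}|0\rangle\|^2=(2k+2)(2k+3)\,\|S^{\dagger k}|0\rangle\|^2 .
$$

The same factor is $\|b^{\dagger2}|2k+1\rangle\|^2$. Hence

$$
(K_b^\alpha+K_c^\alpha+K_d^\alpha)\,T=TK_j^\alpha\qquad(\alpha=\pm).
$$

This also holds for $\alpha=z$, since both sides multiply $T|2k+1\rangle$ by $k+3/4$. The range of $T$ is symmetric in the three modes, so

$$
T^\dagger K_b^\alpha T=\tfrac13K_j^\alpha .\tag{16}
$$

Now apply $T$ and trace out $c$ and $d$. The terms of $H$ change as follows.

1. By Eqs. (15) and (16), $\langle\ell^2+\frac12\rangle$ is divided by three on both adjacent bonds. Initially it is at least $3/2$, by Eq. (13). The two bonds therefore lose at least $2p$ in total.
2. An occupation $n$ becomes an even occupation $n'<n$, so the terms containing $v$ cannot increase.
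3. The on-site energy drops by $U[\frac12(n^2-n'^2)-\nu(n-n')]$. This is at least $-\nu^2U/2$, because $n^2-n'^2\ge(n-n')^2$.
4. Site $j$ has definite parity both before and after the operation. The terms of $W$ that involve it have zero expectation in both states.

The energy drops by at least $\gamma$, and the final energy is at least $E_0$. ∎

For $W=0$ the site parities are conserved, and Lemma 1 gives the explicit bound $\Delta_{\rm odd}\ge\gamma$.

For $W\ne0$, a state with odd $N$ still contains an odd site. However, measuring every parity to find it would cost an energy proportional to $L$. In Appendix B we instead locate a domain wall of $\sigma$ by repeated weak measurements, halving the window each time. The step at scale $m$ costs $O(\delta p/\sqrt m)$ at fixed $\nu$, and these costs have a finite sum.

## V. Concluding remarks

Two-body interactions suffice to stabilize pairing in the frustrated ladder of Ref. [2]. The paired phase tolerates tunneling up to the scale $\sqrt{|P|U}$, and its gap approaches $2|P|$. It occurs when the interstate coupling $g_0+g_x$ is slightly above $-g_0$. This is close to the mean-field stability threshold familiar from quantum droplets in Bose mixtures [12].

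The theorems have several limitations. The constant $c_0$ produced by the proof is very large, so Eq. (8) is not a quantitative phase boundary. The bound on $C_1$ is a stretched exponential, although we expect exponential decay. We work at fixed chemical potential and do not exclude small density jumps, whose size must vanish in the limit of Theorem 2.

We have also not proved a power law for $C_2$ beyond $r\sim\sqrt{p/U}$. There one must rely on Luttinger liquid theory [13], which gives the following nonrigorous estimate. Twisting the pair phase of the squeezed state by $\varphi$ per site costs $p\bar n(\bar n+1)\varphi^2$ per site at small $\varphi$. Combined with the compressibility from Eq. (14), this gives

$$
|C_2(r)|\sim r^{-1/(2K_{\rm L})},\qquad K_{\rm L}\approx\pi\sqrt{\frac{p\,\bar n(\bar n+1)}{2(3+2v)U}}\gg1 .
$$

This is far from the value $K_{\rm L}=1/2$ at which a density wave sets in at unit filling. Proving the power law, and locating the clustering boundary exactly, remain open.

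## Appendix A: Local energy bounds

All operations in Appendices A–C conserve or lower $N$, so it suffices to consider states with bounded $N$. Equation (8) implies $\delta\le1/c_0$. We take $c_0\ge2304$ and enlarge it below.

### 1. Tunneling terms

Define

$$
\varepsilon_j=p\ell_j^2+Un_j^2,\qquad q_j=\varepsilon_j+\varepsilon_{j+1}+\varepsilon_{j+2}.
$$

Both conserve all site parities. For $w=w_j^{(1)}$ or $w_j^{(2)}$, and any vectors $\phi,\chi$, we claim that

$$
|\langle\phi|w|\chi\rangle|\le\delta\left(\langle\phi|q_j|\phi\rangle+\langle\chi|q_j|\chi\rangle\right).\tag{A1}
$$

For $w_j^{(1)}$, the operator $M=n_j+n_{j+1}$ commutes with $\ell_j$. Moreover $|\ell_j|\le\ell_j^2$, and $\ell_j=0$ when $M=0$. Thus

$$
|w_j^{(1)}|\le\delta\left(p\ell_j^2+\sqrt{pU}\,M|\ell_j|\right)\le\delta\left(\tfrac32p\ell_j^2+\tfrac12UM^2\right)\le2\delta q_j ,
$$

and Eq. (A1) follows from the Cauchy–Schwarz inequality.

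For $w_j^{(2)}$, put $\tau=a_j^\dagger a_{j+2}+{\rm h.c.}$ and $M'=n_j+n_{j+2}$. Then $\tau=s_j\tau+\tau s_j$ and $\tau^2\le M'^2$, so

$$
|\langle\phi|\tau|\chi\rangle|\le\|s_j\phi\|\,\|M'\chi\|+\|M'\phi\|\,\|s_j\chi\| .\tag{A2}
$$

Multiply by $|J_2|\le\delta\sqrt{pU}$. Equation (A1) then follows from $2\sqrt{pU}\,yz\le py^2+Uz^2$ and Eq. (13).

The last argument also applies to the hopping $t(b_j^\dagger b_{j+1}+{\rm h.c.})$ of Ref. [7]. That term can therefore replace $w_j^{(1)}$ throughout the proofs of Theorems 1 and 2.

### 2. Stability

Equation (A1) gives $\pm W\le12\delta\sum_j\varepsilon_j$. Completing a square gives

$$
p\ell_j^2+U\left(\tfrac12n_j^2-\nu n_j\right)\ge\tfrac14\varepsilon_j-\nu^2U .\tag{A3}
$$

Hence $H\ge\sum_j(\varepsilon_j/5-\nu^2U)$. The energy tends to infinity with $N$, so ground states exist. The vacuum shows that $E_0\le0$. Every uniform ground state therefore obeys

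$$
p\langle\ell_j^2\rangle+U\langle n_j^2\rangle\le5\nu^2U .\tag{A4}
$$

This proves the first bound in Eq. (9).

### 3. Arbitrary states

**Lemma 2.** *With $\Lambda=144(\nu^2+8)p$, every $j$ satisfies*

$$
q_j\le48(H-E_0)+\Lambda .\tag{A5}
$$

*Proof.* Fix a site $j_0$, and let $d_j$ be the ring distance from it. In an arbitrary state, replace all sites with $d_j\le R$ by the vacuum.

Afterwards, every term of $H$ that touches these sites has zero expectation, except for $p\ell^2$ on the boundary bonds. Each of those contributes $p\langle n\rangle$ of its exterior site. The new energy is at least $E_0$. Equations (A1) and (A3) therefore give

$$
H-E_0\ge\sum_{d_j\le R}\left(\tfrac14\varepsilon_j-\nu^2U\right)-12\delta\sum_{d_j\le R+2}\varepsilon_j-2p\sum_{d_j=R+1}n_j .
$$

The factor two covers the case of a single exterior site. The inequality also holds when the whole ring is emptied.

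Average over $R\ge0$ with weights $(1-z)z^R$, where $z=p/(p+U)\ge1/2$. Site $j$ enters the first sum with weight $z^{d_j}$. It enters the second with weight at most $4z^{d_j}$, and the third with weight at most $(U/p)z^{d_j}$. Using $48\delta\le1/16$ and $2Un_j\le\varepsilon_j/8+8U$, we find

$$
H-E_0\ge\sum_jz^{d_j}\left[\tfrac1{16}\varepsilon_j-(\nu^2+8)U\right].
$$

Finally, $\sum_jz^{d_j}\le(1+z)/(1-z)\le3p/U$. Thus $\varepsilon_{j_0}\le16(H-E_0)+48(\nu^2+8)p$. Adding three such bounds proves the lemma. ∎

## Appendix B: Pairing gap via localization of a domain wall

### 1. Localization cost

Up to an overall sign, $w_j^{(1)}$ flips $\sigma_j$ and $w_j^{(2)}$ flips $\sigma_j,\sigma_{j+1}$, together with their periodic images. For a window of length $m$, at most $2m+1\le3m$ terms of $W$ can therefore change $x_B$. Each changes it by at most $2/m$.

Decompose $\psi=\sum_{\mathbf s}\psi_{\mathbf s}$ into parity configurations, and let $\mathbf s^w$ be the configuration obtained by applying the term $w$. For any real function $F(\mathbf s)$,

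$$
\langle F\psi|H|F\psi\rangle-{\rm Re}\langle F^2\psi|H|\psi\rangle
=-\frac12\sum_{w,\mathbf s}\left[F(\mathbf s^w)-F(\mathbf s)\right]^2\langle\psi_{\mathbf s^w}|w|\psi_{\mathbf s}\rangle .\tag{B1}
$$

This is the IMS localization formula [14]. Both sides equal $-\frac12\langle[F,[F,H]]\rangle$, and $H_{\rm hb}$ drops out because it commutes with $F$.

Write $\mathcal E(\psi)=\langle\psi|H-E_0|\psi\rangle$.

**Lemma 3.** *Let $\psi$ be normalized, with $\mathcal E(\psi)\le2p$. Let $B_\alpha$ be at most five windows of length $m$. Suppose that every configuration in $\psi$ has $x_{B_\alpha}\ge x$ for some $\alpha$. Then, for any $\eta>0$, there are an index $\alpha$ and a normalized state $\psi'$ supported on $x_{B_\alpha}\ge x-\eta$ such that*

$$
\mathcal E(\psi')\le\mathcal E(\psi)+\frac{120\,\delta\Lambda}{\eta^2m}.\tag{B2}
$$

*Proof.* Let $h_\alpha$ equal $0$ for $x_{B_\alpha}\le x-\eta$, equal $1$ for $x_{B_\alpha}\ge x$, and be linear in between. On the support of $\psi$, the vector $\mathbf h=(h_\alpha)$ has length at least one. There we set $f_\alpha=h_\alpha/|\mathbf h|$, so that $\sum_\alpha f_\alpha^2=1$.

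Radial projection onto the unit ball does not increase distances. Whenever both $\mathbf s$ and $\mathbf s^w$ occur in $\psi$, we thus have

$$
\sum_\alpha\left[f_\alpha(\mathbf s^w)-f_\alpha(\mathbf s)\right]^2\le\frac{4k_w}{\eta^2m^2},
$$

where $k_w$ counts the windows that $w$ can affect. Also $\sum_wk_w\le15m$.

Sum Eq. (B1) over $F=f_\alpha$ and apply Eq. (A1). This gives

$$
\sum_\alpha\mathcal E(f_\alpha\psi)\le\mathcal E(\psi)+\frac{60\,\delta}{\eta^2m}\max_j\langle\psi|q_j|\psi\rangle .
$$

By Lemma 2, the maximum is at most $96p+\Lambda\le2\Lambda$. Since $\sum_\alpha\|f_\alpha\psi\|^2=1$, one of the normalized vectors $f_\alpha\psi/\|f_\alpha\psi\|$ satisfies Eq. (B2). ∎

### 2. Induction over scales

We need two elementary facts, for even $m$.

(a) Take two windows of length $m$, displaced by at most $m/2$. Suppose that the sum of $\sigma$ is nonnegative on one and nonpositive on the other. The sums differ by at most $m$, so one has modulus at most $m/2$. That window has minority fraction at least $1/4$.

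(b) Let a window $B$ of length $2m$ have $x_B\ge x$, where $x\le1/4$. Then its left, central or right subwindow of length $m$ has minority fraction at least $x$. Indeed, if all three sums have the same strict sign, $x_B$ is the mean of the left and right fractions. Otherwise (a) applies to two consecutive subwindows.

For $k\ge1$, set

$$
x_k=\tfrac18\left(1-2^{-k/4}\right),\qquad\eta_k=x_{k+1}-x_k=\tfrac18\left(1-2^{-1/4}\right)2^{-k/4}.
$$

For $2^k\le L$, consider all normalized states supported on $x_B\ge x_k$ for some fixed window $B$ of length $2^k$. Let $\gamma_k$ be the smaller of $2p$ and the infimum of $\mathcal E$ over these states.

In a window of length two, $x_B>0$ means that its second site is odd. Lemma 1 therefore gives $\gamma_1\ge\gamma$. Fact (b) and Lemma 3 give

$$
\gamma_{k+1}\ge\gamma_k-\frac{120\,\delta\Lambda}{\eta_k^22^k}.
$$

The losses are proportional to $2^{-k/2}$, so their sum converges. Since $x_k<1/8$, there is an absolute constant $c_1$ such that

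$$
\mathcal E(\psi)\ge(\gamma-c_1\delta\Lambda)\,\|\psi\|^2\tag{B3}
$$

whenever $\psi$ is supported on $x_B\ge1/8$ for a window of length $2^k\le L$.

### 3. Odd particle number

For odd $N$ we have $\sigma_{i+L}=-\sigma_i$. Choose a power of two $m$ with $L/2<m\le L$. Consider the five windows of length $m$ starting at $\min(\alpha m/2,L)$, for $\alpha=0,\dots,4$.

The first and last windows have opposite sums. By (a), every configuration has minority fraction at least $1/4$ in one of the five. If $\mathcal E(\psi)\le2p$, we apply Lemma 3 with $x=1/4$ and $\eta=1/8$, followed by Eq. (B3). This gives

$$
\mathcal E(\psi)\ge\gamma-c_2\delta\Lambda
$$

with an absolute constant $c_2\ge c_1$. For $\mathcal E(\psi)>2p$ the same bound is immediate.

Since $\Lambda\le1152(1+\nu^2)p$, choosing $c_0\ge1152c_2$ proves $\Delta_{\rm odd}\ge\Delta$. It also makes the coefficient in Eq. (B3) at least $\Delta$.

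## Appendix C: Decay of single-particle correlations

We use an exponential weight, following Agmon [15]. Let $\psi$ be a normalized ground state, let $B$ have length $m=2^k\geq 2$, and put

$$
F=\exp\left[\sqrt m\,\max\left(x_B-\tfrac18,0\right)\right].
$$

A term of $W$ changes $\ln F$ by at most $2/\sqrt m\le\sqrt2$. Since $4\sinh^2(y/2)\le2y^2$ for $|y|\le\sqrt2$,

$$
\left[F(\mathbf s^w)-F(\mathbf s)\right]^2\le\frac8m\,F(\mathbf s^w)F(\mathbf s).
$$

At most $3m$ terms contribute to Eq. (B1). Using $H\psi=E_0\psi$ and Eqs. (A1) and (A5), we obtain

$$
\mathcal E(F\psi)\le24\delta\left[48\,\mathcal E(F\psi)+\Lambda\|F\psi\|^2\right].
$$

As $\delta\le1/2304$, this implies $\mathcal E(F\psi)\le48\delta\Lambda\|F\psi\|^2$. Equation (8) gives $\Delta\ge c_0(1+\nu^2)\delta p$. Enlarging $c_0$ therefore ensures $48\delta\Lambda\le\Delta/4$.

The vector $(F-1)\psi$ is supported on $x_B\ge1/8$. It has the same value of $\mathcal E$ as $F\psi$, because $(H-E_0)\psi=0$. Equation (B3) now gives

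$$
\Delta\|(F-1)\psi\|^2\le\tfrac14\Delta\|F\psi\|^2 ,
$$

and hence $\|F\psi\|\le2$. If $\Pi$ projects onto $x_B\ge1/4$, it follows that

$$
\langle\Pi\rangle\le4e^{-\sqrt m/4}.\tag{C1}
$$

This extends to mixtures by linearity. Together with Eq. (7), it proves the bound on $\mathcal O(m)$.

For $C_1(r)$, choose a power of two with $r<m\le2r$, and take $B=\{-m/2,\dots,m/2-1\}$. The parity of site $r$ does not affect $x_B$. Flipping the parity of site $0$ reverses one half of the window relative to the other.

Let $\Sigma_1,\Sigma_2$ be the sums over the two halves. The smaller of $|\Sigma_1\pm\Sigma_2|$ is at most $m/2$. Thus $x_B\ge1/4$ either before or after the flip, which means

$$
(1-\Pi)\,a_0^\dagger a_r\,(1-\Pi)=0 .
$$

The Cauchy–Schwarz inequality then gives

$$
|C_1(r)|\le\langle\Pi\rangle^{1/2}\left[\langle(n_0+1)n_r\rangle^{1/2}+\langle n_0(n_r+1)\rangle^{1/2}\right].
$$

In a uniform ground state, both expectations in the brackets are at most $2\langle n_0^2\rangle\le10\nu^2$. Equation (C1) yields $|C_1(r)|\le4\sqrt{10}\,\nu\,e^{-\sqrt r/8}$. This completes the proof of Theorem 1. ∎

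## Appendix D: Weak-coupling limit

### 1. Gap

Theorem 1 gives $\liminf\Delta_{\rm odd}/p\ge2$. For the upper bound, apply $a_0^\dagger$ to a uniform ground state, which has even $N$. Then

$$
\Delta_{\rm odd}\le\frac{\langle a_0[H,a_0^\dagger]\rangle}{\bar n+1}.
$$

We have $[\ell_0^2,a_0^\dagger]=a_0^\dagger+2a_1^\dagger\ell_0$, and similarly on the other adjacent bond. The two terms $a_0^\dagger$ contribute $2p$. The terms containing $\ell$ contribute $O(\sqrt{pU})$, by Eq. (A4) and the Cauchy–Schwarz inequality. All other terms have degree at most four in the boson operators and coefficients $O(U+\delta p)$. By Eq. (A4), they contribute $o(p)$. Hence $\Delta_{\rm odd}/p\to2$.

### 2. Filling

By Eq. (A4), $\langle n_j^2\rangle$ is bounded, $\langle\ell_j^2\rangle\to0$ and $\langle W\rangle/(LU)\to0$. Comparing with the trial energy (14) at its minimum $n_*$ gives

$$
\limsup\left\langle\tfrac12n_0^2+vn_0n_1-\nu n_0\right\rangle\le e(n_*)/U .\tag{D1}
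$$

The occupation bound lets us pass to a subsequence on which all local density matrices converge in trace norm. The filling converges as well. Denote its limit by $n$.

By Fatou's lemma, the limiting state has $\langle\ell_j^2\rangle_\infty=0$. It is therefore invariant under all the rotations $e^{i\theta\ell_j}$, and every site is even. Rotations by $\pi/2$ exchange neighboring modes up to a sign, so $u=\langle n_in_j\rangle_\infty$ is the same for all $i\ne j$. The variance of the mean of $k$ occupations is nonnegative, and letting $k\to\infty$ gives $u\ge n^2$.

Put $A=\langle b_0^{\dagger2}b_0^2\rangle_\infty$ and $\Gamma=\langle b_0^{\dagger2}b_1^2\rangle_\infty$. Exchange symmetry makes $\Gamma$ real, and $\langle\ell_0^2\rangle_\infty=0$ gives $\Gamma=u+n$. Invariance under $b_0\to(b_0+b_1)/\sqrt2$ gives $A=(A+\Gamma)/2+u$. Consequently

$$
\langle n_0^2\rangle_\infty=A+n=3u+2n .
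$$

In the limiting state, the expression in Eq. (D1) thus equals

$$
\left(\tfrac32+v\right)u-(\nu-1)n\ \ge\ e(n)/U\ \ge\ e(n_*)/U .
$$

Fatou's lemma and Eq. (D1) force equality throughout. Hence $n=n_*$, $u=n_*^2$ and $\Gamma=n_*(n_*+1)$.

Equality also forces $\langle n_0^2\rangle\to\langle n_0^2\rangle_\infty$. The tails $\langle n_0^2\mathbf 1_{n_0>R}\rangle$ therefore vanish uniformly along the subsequence as $R\to\infty$.

### 3. Pair correlations

A product $\mathcal R$ of the rotations $e^{i\pi\ell_j/2}$, for $1\le j<r$, fixes $b_0$ and carries $b_r$ to $\pm b_1$. For a purification $\psi$ of the ground state, Eq. (A4) gives

$$
\|\mathcal R\psi-\psi\|\le\frac\pi2\sum_{j=1}^{r-1}\|\ell_j\psi\|\le\frac\pi2\,r\nu\sqrt{5U/p}\to0 .
$$

Up to this irrelevant sign, the density matrices of the sites $(0,r)$ and $(0,1)$ thus have the same limit.

The operators $b_0^{\dagger2}b_r^2$ and $n_0n_r$ conserve $n_0+n_r$ and are bounded in each sector by $(n_0+n_r)^2$. The sectors with $n_0+n_r>2R$ contribute at most $8\langle n_0^2\mathbf 1_{n_0>R}\rangle$, which is uniformly small. The two expectations therefore converge to $\Gamma$ and $u$.

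Finally, $C_2(r)=(-1)^r\langle b_0^{\dagger2}b_r^2\rangle$. All convergent subsequences give the same values, which proves Theorem 2. ∎

## Appendix E: Clustering at larger tunneling

Let $H'$ denote $H$ at $\nu=0$, and write $b_j=(X_j+iY_j)/\sqrt2$. Consider the product state in which each site has a real Gaussian wave function, with $X_j$ having mean $y$ and variance $y^2$. Then

$$
\langle X^2\rangle=2y^2,\qquad\langle Y^2\rangle=\frac1{4y^2},\qquad\langle X^4\rangle=10y^4 .
$$

Since $\ell_j=Y_jX_{j+1}-X_jY_{j+1}$, we have $\langle\ell_j\rangle=0$ and $\langle\ell_j^2\rangle=2\langle X^2\rangle\langle Y^2\rangle-\frac12=\frac12$. For large $y$, the filling is $n_{\rm t}=y^2+O(1)$ and $\langle n_j^2\rangle=\frac52y^4+O(y^2)$. Thus

$$
\frac{\langle H'\rangle}L=\frac p2-|J_2|y^2+U\left(\tfrac54+v\right)y^4+O(Uy^2).
$$

Choose $y^2=2|J_2|/[(5+4v)U]$. Then $n_{\rm t}$ is of order $\sqrt{p/U}$, and

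$$
\frac{\langle H'\rangle}{Lp}\to\frac12-\frac\kappa{5+4v}\equiv-2\beta<0 .
$$

Now take a uniform ground state of filling $\bar n$. If $\bar n\ge n_{\rm t}$, Eq. (12) follows from $\langle n_j^2\rangle\ge\bar n^2$. Otherwise, compare it with the mixture of the trial state and the vacuum that has the same filling. Eventually this gives

$$
\langle H'\rangle/L\le-\beta p\,\bar n/n_{\rm t}.\tag{E1}
$$

For a lower bound, note that $w_j^{(1)}\ge-p\ell_j^2/2$. Equations (A2) and (13) give

$$
w_j^{(2)}\ge-\frac p2\ell_j^2-\frac{2J_2^2}p(n_j+n_{j+2})^2 .
$$

Hence $\langle H'\rangle/L\ge-(8J_2^2/p)\langle n_j^2\rangle$. Combining this with Eq. (E1),

$$
\langle n_j^2\rangle\ge\frac{\beta p^2}{8J_2^2\,n_{\rm t}}\,\bar n\ge c\,\bar n\sqrt{p/U}.
$$

This proves Theorem 3. ∎
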